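# Exact scale invariance of multifractal random measures and related non-uniqueness results

Claude

*Autonomous unpublished manuscript*

It is shown that exact stochastic scale invariance does not characterize multifractal random measures. In every dimension, and for every nontrivial scaling factor satisfying the usual non-degeneracy condition, a continuum of mutually singular solutions is constructed. They are stationary, isotropic and of finite range of dependence. For a prescribed $k$, they share the joint law of the masses of any $k$ convex sets. In the lognormal case, only one of them is a Gaussian multiplicative chaos.

## 1. Introduction

The problem of identifying a random measure from a scaling relation goes back to multiplicative cascades; see Kahane and Peyrière (1976) and Durrett and Liggett (1983). For stationary measures on $\mathbb R^d$, a basic relation, originating in turbulence, is *exact stochastic scale invariance* on a ball $V$ centred at the origin:

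$$(M(\lambda A))_{A\subset V}\stackrel d=(\lambda^d e^{\Omega_\lambda}M(A))_{A\subset V},\qquad 0<\lambda<1, \tag{1.1}$$

where $\Omega_\lambda$ is a random variable independent of $M$. Its standard solutions are the multifractal random measures of Bacry and Muzy (2003), which build on the chaos of Kahane (1985) and the pulses of Barral and Mandelbrot (2002). For $d>1$, see Robert and Vargas (2010) and Rhodes and Vargas (2010). Allez, Rhodes and Vargas (2013) asked whether such measures are the only stochastically scale invariant objects, noting that a positive answer would justify their wide use. They obtained a characterization for a different relation, $\star$-scale invariance, and Rhodes, Sohier and Vargas (2014) extended it to infinitely divisible factors. These theorems do not cover (1.1), for which the question has, as far as we know, remained open.

We answer this question in the negative. Some non-uniqueness in (1.1) is already known. One can multiply $M$ by an independent variable, which does not affect ratios of masses, and there are atomic solutions of infinite mean (Barral, Jin, Rhodes and Vargas (2013)). Our solutions have the same mean, the same factor $\Omega_\lambda$ and the same $k$-dimensional marginals as a multifractal random measure. Nevertheless, they can be told apart by the ratios of masses in one realization on an arbitrarily small ball.

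The basic perturbation is modelled on the weak Brownian motions of Föllmer, Wu and Yor (2000). The difficulty is to perform it at all positions and scales, to keep (1.1) exact, and to show that it survives averaging over positions. Section 2 introduces the reference measure, and Section 3 contains the main results. They rely on a conditional absolute continuity property, proved in Section 4. Some consequences are discussed in Section 5.

## 2. Scaling and independence properties of multifractal random measures

Let $(L_t)$ be a real Lévy process, not identically zero, and let $\psi(q)=\log E e^{qL_1}$. Throughout, we assume that

$$\psi(1)=0\quad\text{and}\quad \psi(p)<d(p-1)\quad\text{for some }p\in(1,2]. \tag{2.1}$$

For $d=1$, this is the non-degeneracy condition of Bacry and Muzy (2003). In the lognormal case, $\psi(q)=\gamma^2q(q-1)/2$, it reads $\gamma^2<2d$. The variable $\Omega_\lambda$ will have the law of $L_{\log(1/\lambda)}$. We write $V_r$ for the open ball of *diameter* $r$ centred at the origin, and $c,C$ for positive constants.

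A *cube* is a set $Q=u+lO(0,1)^d$, considered together with its parameters $u\in\mathbb R^d$, $l>0$ and $O\in O(d)$. For $T>0$, let $\rho_T$ be a positive measure which equals $l^{-d-1}dl$ on $(0,T)$, has finite support in $[T,\infty)$ and satisfies

$$\int_{[T,\infty)}l^j\rho_T(dl)=\int_T^\infty l^{j-d-1}\,dl,\qquad j=0,\dots,d-1. \tag{2.2}$$

It exists because the integrals of finitely many integrable functions can always be reproduced by a finitely supported positive measure (Richter (1957)). For $d=1$, we take the atom $T^{-1}\delta_T$. On the space of cubes, put

$$\nu_T=du\,\rho_T(dl)\,dO,\qquad \nu_\infty=du\,l^{-d-1}dl\,dO,$$

where $dO$ is the Haar probability. Both measures are invariant under isometries, and $\nu_\infty$ is also invariant under dilations.

Fix $T$. Let $W$ be the independently scattered noise on cubes such that $W(\mathcal E)$ has the law of $L_{\nu_T(\mathcal E)}$. Define

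$$Y_\varepsilon(x)=W(Q:x\in Q,\ l\ge\varepsilon),\qquad M(dx)=\lim_{\varepsilon\to0}e^{Y_\varepsilon(x)}dx. \tag{2.3}$$

All random fields are taken in jointly measurable versions. For $d=1$, $M$ is the measure of Bacry and Muzy.

The martingale in (2.3) converges in $L^p$ on bounded sets. To see this, split its increment from $\varepsilon$ to $\varepsilon/2$ along a grid of mesh $\varepsilon$. Given the noise on $\{l\ge\varepsilon\}$, the terms are centred and fall into a bounded number of families of independent variables. The inequality $E|\sum\xi_i|^p\le2\sum E|\xi_i|^p$ of von Bahr and Esseen (1965), followed by Jensen's inequality, bounds the $p$th moment of the increment by $C\varepsilon^{d(p-1)-\psi(p)}$. In particular, $EM(A)=|A|$.

Moreover, $M$ is $e^{Y_\varepsilon}$ times a measure built from the noise on $\{l<\varepsilon\}$. By the zero–one law, $M$ therefore charges every nonempty open set almost surely.

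Let $J$ be a cube of diameter less than $T$. Let $J^-$ and $J^+$ be its open halves along its first axis, and put

$$h_J=M(J^-)/M(J).$$

Denote by $\mathcal F_J$ the $\sigma$-field of the noise on cubes not contained in $J$, and let $\mathcal G_J=\mathcal F_J\vee\sigma(M(J))$. We shall work with

$$\sigma_J=h_J-E(h_J\mid\mathcal G_J).$$

This variable has a scale-free expression. On $J$ we have $M=e^{X_J}M_J$, where $X_J(x)=W(Q:x\in Q,\ Q\not\subset J)$ and $M_J$ is built as in (2.3) from the cubes contained in $J$. The measure $M_J$ is independent of $\mathcal F_J$. When $J$ is mapped onto $(0,1)^d$, $M_J/|J|$ becomes a random measure $M_0$ whose law does not depend on $J$.

By disintegration, there is a Borel function $G$ with values in $[0,1]$ such that, for every probability density $w$ on $(0,1)^d$,

$$E\left(\frac{\int_{x_1<1/2}w\,dM_0}{\int w\,dM_0}\ \middle|\ \int w\,dM_0\right)=G\Big(w,\int w\,dM_0\Big),$$

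with the convention $0/0=0$. Let $w_J$ be $e^{X_J}$, transported to $(0,1)^d$ and normalized to have integral one. Then

$$\sigma_J=h_J-G\Big(w_J,\ M(J)\Big/\int_Je^{X_J}dx\Big). \tag{2.4}$$

The following properties are now immediate.

**(a)** $|\sigma_J|\le1$ and $E(\sigma_J\mid\mathcal G_J)=0$.

**(b)** $M(A)$ is $\mathcal G_J$-measurable if $J\subset A$ or $J\cap A=\emptyset$. Likewise, $\sigma_{J'}$ is $\mathcal G_J$-measurable if $J$ is disjoint from $J'$ or is contained in a half of $J'$.

**(c)** $h_J$ and $\sigma_J$ depend only on the noise on cubes whose boundary meets $J$. Indeed, the cubes containing $J$ multiply $M|_J$ and $e^{X_J}$ by the same constant.

We record two further tools. The first is geometric. Put $b=d2^d$.

**Lemma 1.** *If a cube is divided into $m^d$ equal open cells, then the boundary of a convex set meets at most $bm^{d-1}$ of them.*

**Proof.** Take the cells to be unit cubes parallel to the axes. Suppose that a cell $J$ contains $x\in\partial A$. Let $v$ be an outer normal to $A$ at $x$, and choose $e\in\{-1,1\}^d$ with $e_iv_i\ge0$ for all $i$. If $y\in J+te$ with $t\ge1$ an integer, then $(y-x)\cdot v>0$. Thus $J$ is the last cell meeting $\bar A$ on its diagonal in direction $e$. There are $2^d$ directions, and at most $dm^{d-1}$ diagonals in each. $\square$

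Second, let $U_1,\dots,U_r$ be functions of independent random elements, each of which enters at most $K$ of the functions. The inequality of Finner (1992) states that

$$Ee^{t\sum U_i}\le\prod_i\big(Ee^{tKU_i}\big)^{1/K}.$$

Expansion at $t=0$ and truncation give, for square integrable $U_i$,

$$\operatorname{Var}\sum_i U_i\le K\sum_i\operatorname{Var}U_i. \tag{2.5}$$

For $U_i\in[0,1]$, Hoeffding's lemma gives

$$P\Big(\frac1r\sum_i(U_i-EU_i)\ge t\Big)\le e^{-2t^2r/K},\qquad t>0; \tag{2.6}$$

see also Gavinsky, Lovett, Saks and Srinivasan (2015).

The joint law of $M$ and $(\sigma_J)$ is clearly invariant under isometries. Under dilations it behaves as follows.

**Theorem 1.** *Let $0<\lambda<1$. Jointly for Borel sets $A\subset V_T$ and cubes $J\subset V_T$ of diameter less than $T$,*

$$\big(M(\lambda A),\,\sigma_{\lambda J}\big)_{A,J}\stackrel d=\big(\lambda^de^{\Omega_\lambda}M(A),\,\sigma_J\big)_{A,J},$$

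*where $\Omega_\lambda$ is independent of $W$.*

**Proof.** Let $F\subset V_T$ be finite and nonempty, and let $a_1,\dots,a_d<T$ be its widths along the axes of $O$. For $l\ge\lambda T$, the set of $u$ such that $\lambda F\subset Q$ has volume $\prod_i(l-\lambda a_i)$. By (2.2),

$$\lambda^{d-j}\int_{[\lambda T,\infty)}l^j\rho_T(dl)=\frac{T^{j-d}}{d-j},\qquad j<d.$$

Hence only the term $l^d$ of the product has an integral depending on $\lambda$, and

$$\nu_T(Q\supset\lambda F,\ l\ge\lambda T)=\nu_T(Q\supset F,\ l\ge T)+\log(1/\lambda).$$

Now fix finitely many points and classify cubes according to which of the points they contain. By inclusion–exclusion, the class containing all the points gains measure $\log(1/\lambda)$. The other classes containing at least one point keep their measure. Thus

$$(Y_{\lambda T}(\lambda x))_{x\in V_T}\stackrel d=(Y_T(x)+\Omega_\lambda)_{x\in V_T}.$$

The noise on $\{l<\lambda T\}$ is independent of $Y_{\lambda T}$ and, after dilation, has the law of the noise on $\{l<T\}$. Finally, $M|_{V_T}$ and the fields $X_J$ are functions of $Y_T|_{V_T}$ and of the noise on $\{l<T\}$. Adding $\Omega_\lambda$ to $Y_T$ multiplies $M$ and $e^{X_J}$ by $e^{\Omega_\lambda}$ and leaves (2.4) unchanged. $\square$

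In the lognormal case, $M$ is the Gaussian multiplicative chaos with kernel $\gamma^2\nu_T(Q\ni x,y)$. By the computation above and isotropy, this kernel equals $\gamma^2\log(1/|x-y|)$ plus a constant for $|x-y|<T$.

## 3. Non-uniqueness

A random measure has *finite range of dependence* if its restrictions to any two sets further apart than a fixed distance are independent.

**Theorem 2.** *Assume (2.1). Let $k\ge1$ and $0<R<T$. There exists a family of random measures on $\mathbb R^d$, containing $M$ and of the cardinality of the continuum, each member $\widetilde M$ of which has the following properties:*

*(i) its law is invariant under isometries and has finite range of dependence;*

*(ii) it satisfies (1.1) on $V_R$, with the same $\Omega_\lambda$ as $M$;*

*(iii) for all bounded convex Borel sets $A_1,\dots,A_k$,*

$$(\widetilde M(A_1),\dots,\widetilde M(A_k))\stackrel d=(M(A_1),\dots,M(A_k)).$$

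*Moreover, on every nonempty open set the laws of any two members are mutually singular. They are separated by an event which is invariant under multiplication of the measure by positive constants.*

**Proof.** We may assume that $k\ge\max(4,d)$. Fix an integer $m$ such that

$$m>kb,\qquad \frac{m}{m-2}R<T. \tag{3.1}$$

A large integer $N$ will be chosen in Step 5. Put $n=mN$ and $S=6nNT$.

*Step 1. Frames.* A *frame* is a cube divided into $N^d$ equal open *blocks*, each of which is divided into $m^d$ equal open *cells*. Its *skeleton* is the union of the boundaries of the $(2n)^d$ equal cubes into which it can be divided. Thus the skeleton contains the boundaries of all cells and of their halves.

Let $\Pi$ be a Poisson process of frames with intensity $n^{-1}\nu_S$, independent of $W$. Retain a frame if its diameter is less than $NT$ and its closure meets the skeleton of no larger frame of $\Pi$. Let $\Lambda$ be the set of retained frames. Almost surely their sizes are distinct, and they are nested in the following sense:

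**(d)** If $J$ is a cell of a retained frame, then every smaller retained frame is either disjoint from $J$ or contained in a half of $J$.

For a block $B$, define, with products taken over its cells,

$$g_B=\prod_{J\subset B}\sigma_J,\qquad H_B=\prod_{J\subset B}h_J.$$

Let $\mathcal A$ be a finite family of bounded convex Borel sets, and write $M(\mathcal A)$ for the vector of their masses. Call a block *visible* for $\mathcal A$ if each of its cells meets the boundary of some member of $\mathcal A$. By Lemma 1 and (3.1), the boundaries of $k$ convex sets cannot meet all the cells of a block.

If $\mathcal A$ consists of boxes parallel to the axes, then only finitely many blocks of $\Lambda$ are visible. Indeed, a block whose diameter is less than the smallest distance between distinct parallel face hyperplanes meets at most $d\le k$ of these hyperplanes, so it is invisible. The frames of visible blocks therefore have size bounded below and meet a bounded set.

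*Step 2. The perturbed laws.* Fix $\Lambda$ and $\theta\in[0,1]$. We claim that, for any finite set $\mathcal B$ of blocks of $\Lambda$ and any bounded Borel function $f$,

$$E\Big[f(M(\mathcal A))\prod_{B\in\mathcal B}(1+\theta g_B)\Big]=E\Big[f(M(\mathcal A))\prod_{B\in\mathcal B,\ B\text{ visible}}(1+\theta g_B)\Big]. \tag{3.2}$$

Expand the product on the left and consider a term involving an invisible block. Choose an invisible block of smallest size in this term, and a cell $J$ of it which meets none of the boundaries of the members of $\mathcal A$. Each member of $\mathcal A$ then contains $J$ or is disjoint from it.

A smaller block in the term is visible, so it is not contained in $J$. By (d), it is disjoint from $J$. The other cells of the same frame are also disjoint from $J$. A cell of a larger frame is, by (d), disjoint from $J$ or contains $J$ in one of its halves. By (b), all factors of the term except $\sigma_J$ are therefore $\mathcal G_J$-measurable. By (a), the term has mean zero, which proves (3.2).

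Enumerate the blocks of $\Lambda$ and let $P_j$ have density $\prod_{i\le j}(1+\theta g_{B_i})$ with respect to the law of $W$. By (3.2), $P_j$ is a probability under which the mean of $M$ is Lebesgue measure. The laws of $M$ under $P_j$ are thus tight in the vague topology. A limit point has mean dominated by Lebesgue measure, so it almost surely gives no mass to the boundary of a given convex set.

By (3.2), a limit point is therefore the law of a random measure $\widetilde M_\theta$ satisfying

$$E\big[f(\widetilde M_\theta(\mathcal A))\mid\Lambda\big]=E\big[f(M(\mathcal A))D(\mathcal A)\mid\Lambda\big],\qquad D(\mathcal A)=\prod_{B\text{ visible}}(1+\theta g_B), \tag{3.3}$$

whenever only finitely many blocks of $\Lambda$ are visible for $\mathcal A$. Applied to boxes, (3.3) shows that this law is unique and depends measurably on $\Lambda$. From now on, $\Lambda$ is random. Note that $\widetilde M_0\stackrel d=M$.

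*Step 3. Properties (i) and (iii).* No block is visible for $k$ convex sets. Hence (iii) holds, even conditionally on $\Lambda$. Invariance under isometries follows from (3.3) and the invariance of $W$ and $\Pi$.

The cubes carrying $W$ and the frames of $\Pi$ have bounded diameters. Thus $f(M(\mathcal A))D(\mathcal A)$ is determined by the cubes and frames within a fixed distance of $\bigcup\mathcal A$. If two families of boxes are sufficiently far apart, then $D(\mathcal A\cup\mathcal A')=D(\mathcal A)D(\mathcal A')$ and the corresponding variables are independent. By (3.3), the range of dependence is finite.

*Step 4. Property (ii).* Let $\mathcal A$ be a family of boxes in $V_R$, parallel to the axes. Consider a block visible for $\mathcal A$, and let $\delta$ be the diameter of its cells. Two opposite corner cells meet $\bar V_R$, so $(m-2)\delta\le R$. By (3.1), the block lies in $V_T$ and has diameter less than $T$. Its frame has diameter less than $NT$, and the closure of the frame lies in $V_\Delta$, where $\Delta=3NT$. The same holds for $\lambda\mathcal A$.

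Frames of side $l\ge S=2n\Delta$ affect the visible blocks only through the traces of their skeletons on $V_\Delta$. Fix such an $l$ and an orientation $O$, and use coordinates along $O$. In each coordinate there are three possibilities for the interval $(-\Delta/2,\Delta/2)$:

1. It misses the projection of the frame.
2. It contains exactly one of the $2n+1$ division points. The index and position of this point are then distributed according to counting measure times Lebesgue measure, whatever the value of $l$.
3. It lies between two consecutive division points. This case has measure $l-2n\Delta$.

These data determine the trace. The trace is empty if case 1 occurs in some coordinate, or if case 3 occurs in all of them. Hence the image of $du$ on nonempty traces is a polynomial in $l$ of degree at most $d-1$, with measures as coefficients.

By (2.2), the Poisson process of these traces keeps its law when $\nu_S$ is replaced by $\nu_\infty$. So does the set of retained blocks visible for $\mathcal A$, or for $\lambda\mathcal A$. The restriction on the diameter is automatic for these blocks, and the rest of the retention rule commutes with dilations. Since $\nu_\infty$ is dilation invariant, the set of blocks visible for $\lambda\mathcal A$ has the law of $\lambda$ times the set of blocks visible for $\mathcal A$.

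These sets are independent of $W$. Therefore (3.3) and Theorem 1 give

$$Ef(\widetilde M_\theta(\lambda\mathcal A))=E\big[f(\lambda^de^{\Omega_\lambda}M(\mathcal A))D(\mathcal A)\big]=Ef(\lambda^de^{\Omega_\lambda}\widetilde M_\theta(\mathcal A)),$$

which is (ii).

*Step 5. The perturbation survives averaging.* By Theorem 1, the numbers

$$a=EH_B,\qquad \eta=E(g_BH_B)$$

are the same for all blocks of diameter less than $T$. In particular, they do not depend on $N$. By (a) and (b), we may replace each $h_J$ in $E(g_BH_B)$ by $\sigma_J$, one at a time. Thus $\eta=Eg_B^2$.

Given the noise on cubes contained in neither half of $J$, the variables $M(J^-)$ and $M(J^+)$ are independent. By Proposition 1 (Section 4), each has a density. Hence the pair has a density given $\mathcal F_J$. The equation $\sigma_J=0$ expresses $M(J^-)$ as a function of $M(J^-)+M(J^+)$, and so confines the pair to a Lebesgue null set. It follows that $\sigma_J\ne0$ almost surely, and $\eta>0$.

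Fix a cube $Z$ with closure in $V_R$ and regard it as a frame. Let $\bar H_Z$ be the average of $H_B$ over its $N^d$ blocks. We view $h_J$, $H_B$ and $\bar H_Z$ as functions of a measure. By (c), Lemma 1 and (2.6),

$$P\big(\bar H_Z(M)\ge a+\eta/4\big)\le e^{-\eta^2N/(8b)}. \tag{3.4}$$

We show that the corresponding probability for $\widetilde M_1$ is only polynomially small. Constants in this step do not depend on $N$.

Call a frame $Z'$ *close* to $Z$ if its parameters differ from those of $Z$ by less than $c_0/N$. Each block $B'$ of $Z'$ then differs from the corresponding block $B$ of $Z$ by $O(c_0)$, relative to the size of $B$. Recall that $E|M(A)-M(A')|\le|A\triangle A'|$ and that $M(J)>0$. By Theorem 1, we can therefore choose $c_0$ so that

$$\sum_{J\subset B}E|h_J(M)-h_{J'}(M)|\le\eta/2, \tag{3.5}$$

where $J'$ is the cell of $B'$ corresponding to $J$. Each summand involves four convex sets, so (3.5) also holds for $\widetilde M_1$, conditionally on $\Lambda$.

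Suppose that a close frame $Z'$ is retained. For the family consisting of the cells of $B'$ and their halves, the only visible block of $\Lambda$ is $B'$ itself, by (d). Thus (3.3) gives $E(H_{B'}(\widetilde M_1)\mid\Lambda)=a+\eta$, and (3.5) gives $E(\bar H_Z(\widetilde M_1)\mid\Lambda)\ge a+\eta/2$. As $\bar H_Z\le1$,

$$P\big(\bar H_Z(\widetilde M_1)\ge a+\eta/4\mid\Lambda\big)\ge\eta/4.$$

A skeleton of side $l$ is a union of $d(2n+1)$ cubes of dimension $d-1$. The mean number of larger skeletons meeting the closure of a given frame of side $s<S$ is therefore at most

$$n^{-1}\,Cns\int_{(s,\infty)}l^{d-1}\rho_S(dl)=C.$$

The set of close frames has intensity at least $cN^{-\kappa}$, where $\kappa=2+d(d+1)/2$. For large $N$, at most one close frame is retained, since each contains the centre of any other and the centre belongs to the skeleton. By Mecke's formula, a close frame is retained with probability at least $ce^{-C}N^{-\kappa}$. Consequently,

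$$P\big(\bar H_Z(\widetilde M_1)\ge a+\eta/4\big)\ge cN^{-\kappa}.$$

Fix $N$ so large that this bound exceeds (3.4). Put

$$f_Z=\mathbf 1\{\bar H_Z\ge a+\eta/4\},\qquad \Phi(\theta)=Ef_Z(\widetilde M_\theta).$$

Then $\Phi(1)>\Phi(0)$. By (3.3) and bounded convergence, $\Phi$ is continuous. By (i) and (ii), it is the same for all cubes $Z$ of diameter less than $R$. We obtain our family by choosing one $\theta$ for each value of $\Phi$, with $\theta=0$ for the value $\Phi(0)$.

*Step 6. Singularity.* Constants may now depend on $N$. In a given open set, take a small cube parallel to the axes and divide it into $j^d$ equal open cubes $E_i$. Let $Z_i$ be concentric with $E_i$, with side $r$ equal to a small fixed multiple of the side of $E_i$. Let $\mathcal A_i$ consist of the cells of the frame $Z_i$ and their halves, and put

$$U_i=f_{Z_i}(M)D(\mathcal A_i).$$

The cells of a block visible for $\mathcal A_i\cup\mathcal A_{i'}$ have side at most $r\sqrt d$. Otherwise, $\bar Z_i\cup\bar Z_{i'}$ would meet at most $2^{d+1}<m^d$ of them. If the fixed multiple is small enough, the closure of the frame of this block lies in $E_i$ or in $E_{i'}$. Hence, by (3.3),

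$$Ef_{Z_i}(\widetilde M_\theta)=EU_i,\qquad E\big[f_{Z_i}(\widetilde M_\theta)f_{Z_{i'}}(\widetilde M_\theta)\big]=E(U_iU_{i'}),\quad i\ne i'. \tag{3.6}$$

By Step 1, blocks visible for $\mathcal A_i$ also have side at least $cr$. The number of their frames is thus dominated by a Poisson variable whose mean is bounded in $j$. Each frame contributes a factor of at most $2^{N^d}$ to $U_i$, so $EU_i^2\le C$.

By (c), $U_i$ is determined by the noise on cubes whose boundary meets $E_i$ and by the frames of $\Pi$ whose skeleton meets $E_i$. By Lemma 1, each cube or frame affects at most $Cj^{d-1}$ indices $i$. Grouping cubes and frames according to the indices they affect gives independent random elements. Now (2.5) and (3.6) yield

$$\operatorname{Var}\Big(j^{-d}\sum_if_{Z_i}(\widetilde M_\theta)\Big)\le j^{-d}+\operatorname{Var}\Big(j^{-d}\sum_iU_i\Big)\le C/j.$$

Along $j=2,4,8,\dots$, these averages therefore converge almost surely to $\Phi(\theta)$. They depend only on ratios of masses in the given open set. This proves the last assertion. $\square$

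In the lognormal case, the new solutions lie outside the class of Gaussian chaos measures, even if a random factor is allowed.

**Theorem 3.** *Let $\psi(q)=\gamma^2q(q-1)/2$ with $0<\gamma^2<2d$, and let $k\ge2$. Let $\widetilde M$ be a member of the family in Theorem 2 other than $M$. Then on no ball does $\widetilde M$ have the law of $\xi M'$, where $M'$ is a Gaussian multiplicative chaos whose mean is Lebesgue measure and $\xi\ge0$ is independent of $M'$.*

**Proof.** Suppose the contrary, and let $K$ and $K'$ be the kernels of $M$ and $M'$. For disjoint closed boxes $A,B$ in the ball, (iii) gives

$$E\xi^2\iint_{A\times B}e^{K'}=E\big[\widetilde M(A)\widetilde M(B)\big]=\iint_{A\times B}e^K.$$

Thus $K-K'$ is constant almost everywhere. The kernel determines the law of the chaos (Kahane (1985), Shamov (2016)). Hence one of $M,M'$ has the law of the other multiplied by an independent lognormal variable. The ratios of masses of $\widetilde M$ and of $M$ then have the same law, contrary to Theorem 2. $\square$

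## 4. Absolute continuity

It remains to prove the fact used in Step 5. For noises without a Gaussian part, we condition differently at each frequency, in the spirit of Fournier and Printems (2010) and Debussche and Romito (2014).

**Proposition 1.** *Let $U$ be a bounded open box, and let $\mathcal F$ be the $\sigma$-field of the noise on cubes not contained in $U$. The conditional law $\mu$ of $M(U)$ given $\mathcal F$ is almost surely absolutely continuous.*

**Proof.** Suppose first that $L$ has a Gaussian part. Let $\mathcal E$ be the set of cubes contained in $U$ with side at least $\varepsilon$, where $\varepsilon$ is so small that $\nu_T(\mathcal E)>0$. Let $\xi$ be the value on $\mathcal E$ of the centred Gaussian part of $W$. The residual noise

$$W-\xi\,\nu_T(\,\cdot\cap\mathcal E)/\nu_T(\mathcal E)$$

is independent of $\xi$ and determines $\mathcal F$. We have $M=e^{\xi\phi}M'$, where $M'$ is a function of the residual noise and $\phi(x)=\nu_T(Q\in\mathcal E:x\in Q)/\nu_T(\mathcal E)$. Since $M'$ charges open sets, $M(U)$ is a smooth function of $\xi$ with positive derivative. The assertion follows.

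Otherwise, choose a compact set $\Gamma\subset\mathbb R\setminus\{0\}$ of positive Lévy measure. Put $\alpha=d-\psi'(1)$, which is positive by (2.1) and convexity.

For a cube $I$ of a grid of small mesh $\varepsilon$, let $I^*$ be the concentric cube of side $(3d+1)\varepsilon$. We consider only those $I$ for which $I^*\subset U$. Let $\mathcal N_I$ consist of the jumps $(Q,y)$ of $W$ such that $y\in\Gamma$, the centre of $Q$ is in $I$, and the side of $Q$ is between $2\sqrt d\,\varepsilon$ and $3\sqrt d\,\varepsilon$. For these jumps, $I\subset Q\subset I^*$. The $\mathcal N_I$ are independent Poisson processes, whose common total intensity is positive and does not depend on $\varepsilon$. Split the cubes $I$ into $(3d+1)^d$ classes, within each of which the $I^*$ are disjoint.

Call $I$ *typical* if $M(I)\ge\varepsilon^{1.1\alpha}$ and $M(I^*)\le\varepsilon^{0.9\alpha}$. For small $\tau>0$, the total mass of the other cubes is at most

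$$\sum_I\Big(\varepsilon^{1.1\alpha\tau}M(I)^{1-\tau}+\varepsilon^{-0.9\alpha\tau}M(I^*)^{1+\tau}\Big).$$

By Theorem 1, $EM(I^*)^q\le C\varepsilon^{dq-\psi(q)}$ for $0<q\le p$. The sum therefore has mean at most $C\varepsilon^{0.1\alpha\tau+o(\tau)}$, where $o(\tau)$ does not depend on $\varepsilon$. The part of $U$ not covered by the cubes $I$ has mean mass $O(\varepsilon)$.

Hence there is $\delta\in(0,\alpha/50)$ such that the following two statements hold outside an event of probability $O(\varepsilon^\delta)$:

- The typical cubes carry all of $M(U)$ except at most $\varepsilon^\delta$.
- Every subfamily of $\bigcup_I\mathcal N_I$ contributes to $M$ a density factor between $\varepsilon^\delta$ and $\varepsilon^{-\delta}$.

For the second statement, note that the $I^*$ have bounded overlap. Also, for any $c>0$, the probability that some $\mathcal N_I$ has more than $c\log(1/\varepsilon)$ points decays faster than every power of $\varepsilon$.

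Delete all the $\mathcal N_I$ and call the resulting measure $M^\circ$. Select the first class $\mathcal K$ which maximizes

$$\sum_{I\in\mathcal K}M^\circ(I)^2\,\mathbf 1\{M^\circ(I^*)\le\varepsilon^{0.9\alpha-\delta}\}.$$

Then restore the $\mathcal N_I$ with $I\notin\mathcal K$, obtaining a measure $M'$. Let $\mathcal H$ be the $\sigma$-field generated by the noise which was never deleted and by the restored points. It contains $\mathcal F$. The choice of $\mathcal K$ used none of the $\mathcal N_I$. Therefore, given $\mathcal H$, the $\mathcal N_I$ with $I\in\mathcal K$ are independent and have their original laws.

Suppose that the two statements above hold and that $M(U)\ge2\varepsilon^\delta$. Then the sum of $M(I)^2$ over typical cubes is at least $\varepsilon^{1.1\alpha+\delta}$. Passing to $M^\circ$, to the class $\mathcal K$ and then to $M'$, we get

$$\sum_{I\in\mathcal K}M'(I)^2\,\mathbf 1\{M'(I^*)\le\varepsilon^{0.9\alpha-2\delta}\}\ge c\varepsilon^{1.1\alpha+5\delta}.$$

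It follows that the $\mathcal H$-measurable event

$$A_\varepsilon=\Big\{\sum_{I\in\mathcal K}M'(I)^2\,\mathbf 1\{M'(I^*)\le\varepsilon^{0.8\alpha}\}\ge\varepsilon^{1.2\alpha}\Big\}$$

satisfies

$$P\big(A_\varepsilon^c,\ M(U)\ge2\varepsilon^\delta\big)\le C\varepsilon^\delta. \tag{4.1}$$

Given $\mathcal H$, we have $M(U)=M'(U)+\sum_{I\in\mathcal K}\xi_I$ with independent $\xi_I$. Here $\xi_I=0$ if $\mathcal N_I$ is empty, and $\xi_I=(e^y-1)M'(Q)$ if $\mathcal N_I$ consists of one point $(Q,y)$. Both cases have fixed positive probability. Let $\xi_I'$ be a conditionally independent copy of $\xi_I$. If $|t|M'(I^*)$ is small, then

$$|E(e^{it\xi_I}\mid\mathcal H)|^2=E\big(\cos t(\xi_I-\xi_I')\mid\mathcal H\big)\le1-ct^2M'(I)^2.$$

For large $j$, choose $\varepsilon=\varepsilon_j$ with $\varepsilon^{-0.7\alpha}=2^j$. On $A_\varepsilon$, we obtain

$$|E(e^{itM(U)}\mid\mathcal H)|\le\exp(-c\,2^{2j/7}),\qquad 2^{j-1}\le|t|\le2^{j+1}. \tag{4.2}$$

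Take a Littlewood–Paley decomposition. It expresses $\mu$, in the sense of distributions, as a smooth function plus $\sum_{j\ge1}\varphi_j*\mu$. Here $\varphi_j(x)=2^j\varphi(2^jx)$, and $\varphi$ is a Schwartz function whose Fourier transform is supported in $\{1/2\le|t|\le2\}$.

Fix $0<x_0<x_1$. For large $j$, split $\mu$ according to the three events

$$A_{\varepsilon_j},\qquad A_{\varepsilon_j}^c\cap\{M(U)\ge x_0/2\},\qquad A_{\varepsilon_j}^c\cap\{M(U)<x_0/2\}.$$

Use (4.2) and Fourier inversion for the first, (4.1) for the second, and the decay of $\varphi$ for the third. This gives

$$E\|\varphi_j*\mu\|_{L^1[x_0,x_1]}\le C\big(2^j\exp(-c\,2^{2j/7})+\varepsilon_j^\delta+2^{-j}\big).$$

The right-hand side is summable, so $\mu$ is almost surely absolutely continuous on $(x_0,x_1)$. Since $M(U)>0$ almost surely, the proof is complete. $\square$

## 5. Concluding remarks

By Theorem 2(iii), the new measures have the same structure functions of all real orders as $M$, and the same law of the mass of every ball. No such statistics can single out $M$, even when combined with (1.1), isotropy and finite range of dependence. This differs from the result of Freeburg (2026) that finitely many scaling exponents do not identify the log-Poisson model. There the law of $\Omega_\lambda$ varies, whereas here it is fixed.

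We have not described all solutions of (1.1). Also, the construction requires $R<T$, although $R$ may be arbitrarily close to $T$. We do not know whether the marginals can be matched with $R=T$.

*Remark 1.* Let $d=1$ and let $\beta$ be a Brownian motion independent of $\widetilde M$. The process $\beta(\widetilde M([0,t]))$ has stationary increments. It has the same exact scaling on $[0,R]$ and the same $k$-dimensional distributions as the multifractal random walk $\beta(M([0,t]))$ of Bacry and Muzy (2003). Its quadratic variation recovers $\widetilde M$. Thus, for members of the family other than $M$, the two processes have mutually singular laws on every time interval.
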